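\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\tr{\operatorname{tr}}
\def\GS{\langle\Delta_\xi,\Delta_\xi\rangle}
\def\ww{(\omega,\omega)_a}
\numberwithin{equation}{section}

\begin{document}

\title[Positivity of the Gross--Schoen height]{Positivity of the Gross--Schoen height for superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard conjectures of Grothendieck and Gillet--Soul\'e predict that the Gross--Schoen cycle of a curve over a global field has non-negative height. We prove this for the curves $y^n=f(x)$, with $n$ an odd prime and $f$ squarefree: for all $f$ over function fields of characteristic different from $n$, and for all $f$ of large degree over number fields. Apart from Picard curves, the height is in these cases at least $1/240$ times the admissible self-intersection of the dualizing sheaf. A Northcott property follows.
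\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, or the function field of a curve over an algebraically closed field. Let $X$ be a smooth projective curve of genus $g\geq2$ over $k$, and let $\xi$ be a divisor class such that $(2g-2)\xi$ is canonical. B.~Gross and C.~Schoen \cite{gs} constructed a homologically trivial cycle $\Delta_\xi$ on $X^3$, and defined its height $\GS$. S.~Zhang \cite{zh} proved the formula
\begin{equation}\label{zhang}
\GS=\frac{2g+1}{2g-2}\ww-\sum_v\varphi(X_v)\log Nv\,,
\end{equation}
where $\ww\geq0$ is the admissible self-intersection of the dualizing sheaf \cite{zhadm}, and $\varphi(X_v)$ is an invariant of $X$ at the place $v$.

Over a function field of characteristic zero, the Hodge index theorem gives $\GS\geq0$. Over number fields and in positive characteristic this inequality is an open case of the standard conjectures (\cite{zh}, Conjecture 1.4.1). It is an equality for the hyperelliptic curves $y^2=f(x)$. We treat the curves obtained on replacing $2$ by an odd prime.

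\begin{definition}
Let $n$ be an odd prime, invertible in $k$. A \emph{superelliptic curve of type} $(n,d)$ is a smooth projective curve of genus $g\geq2$ with an equation $y^n=f(x)$, where $f\in k[x]$ has degree $d$ and $d$ distinct roots.
\end{definition}

Our main results are the following two theorems.

\begin{thm}\label{mainnf}
For each odd prime $n$ there is an integer $d_0(n)$ such that every superelliptic curve of type $(n,d)$ with $d\geq d_0(n)$, over any number field, satisfies
\[ \GS\geq\frac1{240}\ww>0\,. \]
\end{thm}

\begin{thm}\label{mainff}
Every superelliptic curve $X$ of type $(n,d)$ over a function field satisfies $\GS\geq0$. If $(n,d)\neq(3,4)$, then
\[ \GS\geq\frac1{240}\ww\,, \]
and the height is positive unless $X$ is isotrivial.
\end{thm}

The exception is necessary: by J.~Laga and A.~Shnidman \cite{ls2}, the cycle $\Delta_\xi$ is torsion on the family of Picard curves $y^3=x^4-12x^2+tx-12$. We have not computed $d_0(n)$, and over number fields we leave the small degrees open.

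\begin{cor}\label{northcott}
Fix $n$ and $d\geq d_0(n)$. Up to $\overline{\qq}$-isomorphism, there are only finitely many superelliptic curves of type $(n,d)$ over number fields $k$ for which $[k:\qq]$ and $\GS$ lie below given bounds.
\end{cor}

Let $\sigma$ generate the Galois group of $\pi=x\colon X\to\pp^1$, and let $b$ be the number of branch points. Thus $b=d$ if $n\mid d$, and $b=d+1$ otherwise, and
\[ 2g=(n-1)(b-2)\,. \]
The invariant $\varphi(X_v)$ is a sum over an orthonormal basis of functions. It therefore splits as $\varphi^+(X_v)+\varphi^-(X_v)$, where $\varphi^+$ comes from the $\sigma$-invariant functions and $\varphi^-$ from their complement (see Section \ref{prelim}). Both theorems follow from one global and one local inequality.

\begin{thm}\label{global}
Every superelliptic curve satisfies
\[ \sum_v\varphi^+(X_v)\log Nv\leq\frac{b-1}{2g-2}\ww\,. \]
\end{thm}

\begin{thm}\label{local}
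Suppose that $v$ is non-archimedean and $(n,d)\neq(3,4)$, or that $v$ is archimedean and $d\geq d_0(n)$. Then
\[ \varphi^-(X_v)\leq\frac{119}{120}\cdot\frac{(n-2)(b-2)}{b-1}\,\varphi^+(X_v)\,. \]
\end{thm}

Theorem \ref{global} comes from the Hodge index theorem on the graphs of the powers of $\sigma$. The reason for Theorem \ref{local} is that a function on which $\sigma$ acts non-trivially must be small near the ramification points. As a result $\varphi^-$ is carried by long annuli on which the cover splits, where it can be compared with $\varphi^+$. On a Riemann surface this comparison has an error $O(g)$, which is absorbed by a lower bound for $\varphi^+$ of order $g\log g$.

\section{Number theoretic context}

By (\ref{zhang}), the conjecture asserts that
\[ \ww\geq\frac{2g-2}{2g+1}\sum_v\varphi(X_v)\log Nv\,, \]
which is a sharp effective form of the Bogomolov conjecture. R.~de Jong \cite{dj} obtained an inequality of this shape with a smaller constant. R.~Wilms \cite{wi} reached one half of the conjectured constant, by applying the Hodge index theorem for divisors on the powers of $X$. Our Section \ref{zhangsection} is close to these papers in technique; the difference is that we apply the index theorem on curves inside $X\times X$.

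The sign of the height itself was known in special situations. The height vanishes when the cycle is torsion, and non-hyperelliptic examples of this are given in \cite{qz} and \cite{ls2}. For bielliptic Picard curves it is proportional to a N\'eron--Tate height \cite{ls1}. It is positive for non-isotrivial curves over function fields with good reduction everywhere (\cite{zh}, Corollary 1.3.4).

Finally, Z.~Gao and Zhang \cite{gz} proved a height inequality and a Northcott property on a dense open subset of the moduli space of curves of genus $g\geq3$. This gives positivity for curves of large height in that subset. The subset can miss a superelliptic locus altogether, as it does for Picard curves (see \cite{ls2}). Theorem \ref{mainnf} and Corollary \ref{northcott} apply to every member of the family.

\section{Preliminaries}\label{prelim}

Both sides of our inequalities are multiplied by the degree under a finite extension of $k$. We may thus assume that $\xi$, $\sigma$ and the roots of $f$ are defined over $k$, and that $X$ has split semistable reduction. In this section we fix a place $v$.

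If $v$ is archimedean, let $Y$ be the Riemann surface $X_v(\CC)$. Let $H$ be its space of holomorphic differentials, with $\|\eta\|^2=\frac i2\int\eta\wedge\overline\eta$, and for a function $h$ on $Y$ put $D(h)=\frac1{2\pi}\int|\nabla h|^2$.

If $v$ is non-archimedean, let $Y$ be the metrized reduction graph, with the vertices of the stable model, and let $q(a)$ be the genus of the vertex $a$. Put $H=H_1(Y,\CC)\oplus\bigoplus_a\CC^{q(a)}$. A cycle $\eta$ is viewed as a flow, constant on each oriented edge, with $\|\eta\|^2=\int|\eta|^2$. Put $D(h)=\int|h'|^2$.

In both cases $\dim H=g$. For a function $h$ on $Y$ let $T_h\in\operatorname{End}H$ be multiplication by $h$ followed by orthogonal projection to $H$; on $\CC^{q(a)}$ it is the scalar $h(a)$. Then $\tr T_h=g\int h\,\mu$, where $\mu$ is the Arakelov measure or Zhang's admissible measure. Define a measure $\nu$ on $Y\times Y$ by
\[ \int h_1(x)h_2(y)\,\nu=\tr(T_{h_1}T_{h_2})\,. \]
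Operators carry the Hilbert--Schmidt norm, and $M^\circ$ denotes the traceless part of $M$.

Let $G$ be the Green's function of $\mu$, with singularity $-\log|x-y|$ in the archimedean case. It is the kernel $\sum_kh_k(x)\overline{h_k(y)}$, where $(h_k)$ is any $D$-orthonormal basis of the functions with $\int h\,\mu=0$. We put
\[ \varphi=2\int G\,\nu=2\sum_k\|T_{h_k}\|^2\,. \]
In Section \ref{zhangsection} we recover (\ref{zhang}) with this description of the local terms.

Say that a function, form or flow has \emph{character} $\chi\in\zz/n\zz$ if $\sigma^*$ multiplies it by $e^{2\pi i\chi/n}$. Choose each $h_k$ to have a character. Then $\varphi^+$ is the part of the sum with $\chi=0$, and $\varphi^-$ is the rest. It is convenient to write
\[ A^\pm=\tfrac n2\,\varphi^\pm\,. \]
Let $H_\alpha$ be the space of differentials or flows of character $\alpha$, and let $\rho_\alpha$ be the measure $\sum|\eta|^2$, summed over an orthonormal basis of $H_\alpha$. The quotient $Y/\sigma$ is a sphere or a tree, so $H_0=0$. Sums over $\alpha$ always run over the $n-1$ non-zero characters.

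We next describe the annuli on which $\pi$ splits. If $v$ is archimedean, give $Y$ its hyperbolic metric. By the collar lemma \cite{bu}, the closed geodesics shorter than a suitable absolute constant lie in at most $3g-3$ disjoint conformal cylinders, permuted by $\sigma$, whose boundary circles have length between two positive absolute constants. We write each cylinder as $[0,\ell]\times\rr/2\pi\zz$, with coordinate $w=t+i\theta$, and arrange that $\ell\geq2$ is an integer. If $v$ is non-archimedean, we consider instead the edges $[0,\ell]$ of $Y$, and the corresponding annuli in the rigid analytic curve. A \emph{neck} is a $\sigma$-orbit of $n$ distinct cylinders or edges.

\begin{lem}\label{necks}
A neck cuts the curve into two connected sides. If a side contains $j$ ramification points, then $j\geq2$ and the side has genus $(n-1)(j-2)/2$. If none of these points lies over $\infty$, then $n\mid j$. Distinct necks give distinct, non-crossing partitions of the branch points.
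\end{lem}

\begin{proof}
The image of the neck is an annulus, which cuts $\pp^1$ into two discs. If the preimage of one of them were disconnected, it would consist of $n$ discs. This is impossible, since the annuli of a neck are essential. Cap off one side with $n$ discs permuted by $\sigma$. The result is a connected cyclic cover of $\pp^1$ with $j$ branch points, so Riemann--Hurwitz gives $j\geq2$ and the genus. The local Kummer exponents of this cover add up to $0$ modulo $n$, and they are equal at all roots of $f$. This gives the divisibility.

The partitions do not cross because the annuli are disjoint. If two necks gave the same partition, the region between them would cap off to an unramified cover of $\pp^1$. It would thus consist of $n$ annuli, which cannot happen between distinct geodesics, or between distinct edges of a stable graph.
\end{proof}

In particular, necks exist only if $b\geq n+2$. We call a neck \emph{exceptional} if one of its sides has $j=2$. The two branch points on that side are $\infty$ and a root of $f$. Hence there is at most one exceptional neck, and that side contains no other neck. We place that side at $t=0$. Put
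\[ \kappa=\frac{b-5}{b-4}\,,\qquad \kappa'=\frac{b-4}{b-2}=1-\frac{n-1}g\,. \]
If $g',g''$ are the genera of the sides of a neck, at $t=0$ and $t=\ell$ respectively, then $g'+g''=g-(n-1)$. For a non-exceptional neck we have $3\leq j\leq b-3$, so that
\begin{equation}\label{genera}
\frac{g'g''}{g'+g''}=\frac{n-1}2\cdot\frac{(j-2)(b-j-2)}{b-4}\geq\frac{n-1}2\,\kappa\,.
\end{equation}

Fix one edge or cylinder of a neck. For $\eta\in H_\alpha$ let $c(\eta)$ be the value of $\eta$ on the edge, or the constant Fourier coefficient of $\eta/dw$ on the cylinder. Let $s_\alpha$ be the maximum of $n|c(\eta)|^2$, respectively of $2\pi n|c(\eta)|^2$, over $\|\eta\|\leq1$. This is the mass per unit length that the constant terms contribute to $\rho_\alpha$ on the neck.

We denote by $\Lambda$ the sum of the lengths of the non-exceptional necks, each neck counted once. For the exceptional neck we denote the length by $L$, and put $p_\alpha=Ls_\alpha\leq1$. If there is no such neck, then $L=p_\alpha=0$.

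For a neck, let $Y_t$ be the union of the side at $0$ with the part $[0,t]$ of the neck, and let $M(t)$ be the operator $T_h$ for $h$ the indicator function of $Y_t$. The invariant function $\int_0^\ell a(t)1_{Y_t}\,dt$ has energy $D=n\int|a|^2$, and such functions for distinct necks are $D$-orthogonal. Therefore
\begin{equation}\label{lowerM}
A^+\geq\sum_{\text{necks}}\int_0^\ell\|M(t)^\circ\|^2\,dt\,.
\end{equation}
We will combine this with two elementary facts about a hermitian operator $M$ on $H$. If it has $g'$ eigenvalues $\geq1-\delta'$ and $g''$ eigenvalues $\leq\delta''$, then
\begin{equation}\label{eig1}
\|M^\circ\|^2\geq(1-\delta'-\delta'')_+^2\,\frac{g'g''}{g'+g''}\,.
\end{equation}
If it has rank at most $n-1$, then
\begin{equation}\label{eig2}
\|M^\circ\|^2=\|M\|^2-(\tr M)^2/g\geq\kappa'\|M\|^2\,.
\end{equation}

\section{Zhang's formula}\label{zhangsection}

In this section we prove Theorem \ref{global}. We work with integrable adelic $\qq$-line bundles, written additively. A real number stands for a constant bundle of that arithmetic degree.

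Let $F=\omega/(2g-2)$ with its admissible metric, and put $e=F^2=\ww/(2g-2)^2$. On $X\times X$ let $F_1,F_2$ be the pullbacks of $F$, and let $\Delta$ be the diagonal with its admissible metric. Let $P$ be the pullback, along $(x,y)\mapsto(x-\xi,y-\xi)$, of the Poincar\'e bundle with its canonical metric, with the sign for which
\[ P=\Delta-F_1-F_2+e\,. \]
(Both sides are flat along horizontal and vertical fibers, and the constant is determined by $PF_1F_2=0$.) We use the following form of Zhang's result.

\begin{thm}[Zhang \cite{zh}, Theorem 2.3.5]\label{cube}
We have $\GS=P^3$.
\end{thm}

\begin{lem}\label{curvature}
At each place we have $c_1(P)^2=-2\nu$ and $c_1(P)c_1(F_i)=0$. At a non-archimedean place, $Y\times Y$ is here identified with the skeleton of $X\times X$.
\end{lem}

\begin{proof}
Let $J$ be the jacobian. For integers $a_1,a_2\geq2$ the bundle $E=ga_1F_1+ga_2F_2+P$ is, up to a constant, the restriction of an ample bundle on $J\times J$ with its canonical metric. Comparing coefficients, it suffices to show that
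\begin{equation}\label{MA}
c_1(E)^2=2g^2a_1a_2\,\mu\otimes\mu-2\nu\,.
\end{equation}
At an archimedean place this follows from
\[ c_1(P)=-\frac i2\sum_m\bigl(\eta_m(x)\wedge\overline\eta_m(y)+\eta_m(y)\wedge\overline\eta_m(x)\bigr)\,, \]
where $(\eta_m)$ is an orthonormal basis of $H$.

At a non-archimedean place we use W.~Gubler's description of canonical measures (\cite{gu}, Section 6, and \cite{gst}, Section 6 for polystable models). For a surface in an abelian variety, with a strictly polystable model, the measure is supported on the skeleton. On the face belonging to a stratum $S$ of dimension $r$ it has density $\frac{2}{r!}\deg(\overline S)\det B$. Here the degree is taken in the abelian part of the reduction, and $B$ is the pullback to the face of the bilinear form that the bundle induces on the tropicalization.

Apply this to the square of a strictly semistable model of $X$. Put $K(x,y)=\sum\eta(x)\eta(y)$, summed over a real orthonormal basis of flows. On a product of two edges the density is $2(a_1a_2K(x,x)K(y,y)-K(x,y)^2)$. On the product of an edge and a vertex $a$ it is $2a_1a_2K(x,x)q(a)$. At a pair of vertices $(a,a')$ the mass is $2(a_1a_2q(a)q(a')-\delta_{aa'}q(a))$. This is (\ref{MA}).
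\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
For $\tau\in\langle\sigma\rangle$ put $\Delta_\tau=(\tau\times1)^*\Delta$. The Green's function of this divisor equals $G(\tau x,y)$ on $Y\times Y$. The induction formula for intersection numbers \cite{ct} reads
\[ E_1E_2\Delta_\tau=E_1|_{\Delta_\tau}\cdot E_2|_{\Delta_\tau}+\sum_v\log Nv\int G(\tau x,y)\,c_1(E_1)c_1(E_2)\,. \]
Together with Lemma \ref{curvature}, adjunction and $\int G\,\mu\otimes\mu=0$, it gives $\Delta F_iF_j=e$ and $\Delta^2F_i=-(2g-2)e$. Also $F_1^2F_2=F_1F_2^2=e$ and $F_i^3=0$. Writing $S=F_1+F_2-e$, we find by expansion that
\begin{equation}\label{numbers}
P^2S=-(2g-2)e\,,\qquad PF_1S=0\,.
\end{equation}
Identify $\Delta_\tau$ with $X$ by the first projection, and let $N_\tau$ be the restriction of $P$. Then
\begin{equation}\label{restrict}
P^2\Delta_\tau=N_\tau^2-2\sum_v\log Nv\int G(\tau x,y)\,\nu\,,\qquad PF_1\Delta_\tau=N_\tau F\,.
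\end{equation}
We have $N_1=-2gF+e$, so that $N_1^2=2g(2g-2)e$ and $N_1F=-(2g-1)e$. Since $P^3=P^2\Delta-P^2S$, Theorem \ref{cube} now gives (\ref{zhang}).

As $X/\sigma=\pp^1$, the endomorphism $\sum_\tau\tau$ of $J$ is zero. The metrized Poincar\'e bundle is additive in each variable, so $\sum_\tau(\tau\times1)^*P=0$, that is,
\begin{equation}\label{trace}
\sum_\tau\Delta_\tau=nS\,.
\end{equation}
Intersecting with $PF_1$ gives $\sum_{\tau\neq1}N_\tau F=(2g-1)e$. For $\tau\neq1$ the bundle $N_\tau$ has degree $b-2$. The Hodge index theorem on $X$ (see \cite{yz}) gives $(N_\tau-(b-2)F)^2\leq0$, whence
\[ \sum_{\tau\neq1}N_\tau^2\leq2(b-2)(2g-1)e-(n-1)(b-2)^2e=(b-2)(2g-2)e\,. \]
Finally intersect (\ref{trace}) with $P^2$. We have $2\sum_\tau\int G(\tau x,y)\,\nu=n\varphi^+$, so (\ref{numbers}) and (\ref{restrict}) yield
\[ n\sum_v\varphi^+(X_v)\log Nv\leq(2g+b-2+n)(2g-2)e=n(b-1)(2g-2)e\,.\qedhere \]
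\end{proof}

\section{Reduction graphs}\label{graphs}

In this section we prove Theorem \ref{local} for non-archimedean $v$. The residue characteristic may be equal to $n$.

For any neck, $M(t)$ has the eigenvalue $1$ with multiplicity at least $g'$, and the eigenvalue $0$ with multiplicity at least $g''$. For the exceptional neck its non-zero eigenvalues are the $ts_\alpha$. By (\ref{genera})--(\ref{eig2}),
\begin{equation}\label{graphlower}
A^+\geq\sum_\alpha\Bigl(\frac{\kappa\Lambda}2+\frac{\kappa'p_\alpha^2L}3\Bigr)\,.
\end{equation}

\begin{prop}\label{graphupper}
We have
\[ A^-\leq(n-2)\sum_\alpha\Bigl(\frac\Lambda4+\frac{p_\alpha^2L}{12}+\frac{p_\alpha\sqrt{L\Lambda}}6\Bigr)\,. \]
\end{prop}

\begin{proof}
Let $h$ have character $\chi\neq0$. It vanishes at the fixed points of $\sigma$ on $Y$. These include all vertices of positive genus, since $X/\sigma$ is rational, and all edges outside the necks, since $n$ is odd. As $T_h$ maps $H_\alpha$ to $H_{\alpha+\chi}$, we get
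\begin{equation}\label{blocks}
\|T_h\|^2\leq\sum_{\alpha\neq-\chi}\int|h|^2\rho_\alpha\,.
\end{equation}
Each $\alpha$ occurs here for $n-2$ values of $\chi$.

Let $R(x)$ be the maximum of $n|h(x)|^2$ over $h$ of character $\chi$ with $D(h)\leq1$. Equivalently, $R(x)=n\sum|h_k(x)|^2$, summed over an orthonormal basis. We claim that on every neck
\begin{equation}\label{quarter}
R\,s_\alpha\leq\tfrac14\,.
\end{equation}
Since $Y/\sigma$ is a tree, $\sigma$ freely permutes the components of the complement of its fixed locus. Multiplying $h$ by a root of unity on each component, we obtain a function $u$ of character $-\alpha$ with $|u|=|h|$ and $D(u)=D(h)$. Let $\eta\in H_\alpha$ have norm $1$. By Kirchhoff's law, the integrals of $u'\eta$ over $Y_t$ and over its complement both have absolute value $n|u(t)c(\eta)|$. Hence $2n|u(t)c(\eta)|\leq\int|u'\eta|\leq1$, which is (\ref{quarter}).

Let $\mathcal B$ be the space of functions of character $\chi$ that vanish outside the interior of the exceptional neck. For $h\in\mathcal B$, the block $H_\alpha\to H_{\alpha+\chi}$ of $T_h$ has squared norm $s_\alpha s_{\alpha+\chi}|\int_0^Lh|^2$. Over an orthonormal basis of $\mathcal B$ we have $n\sum|\int_0^Lh_k|^2=L^3/12$. So the spaces $\mathcal B$, for all $\chi$ together, contribute to $A^-$ the amount
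\begin{equation}\label{bridge}
\frac{L^3}{12}\sum_{\alpha\neq\beta}s_\alpha s_\beta\leq(n-2)\sum_\alpha\frac{p_\alpha^2L}{12}\,.
\end{equation}

On $\mathcal B^\perp$ we use (\ref{blocks}). By (\ref{quarter}), the non-exceptional necks contribute at most $\Lambda/4$ for each pair $(\chi,\alpha)$. On the exceptional neck a function $h\in\mathcal B^\perp$ is affine. The endpoint $t=0$ is fixed by $\sigma$, as no other neck meets it. Thus $h(t)=h(L)t/L$, and this neck contributes at most $p_\alpha R(L)/3$.

The endpoint $t=L$ is joined to the fixed locus by the exceptional edge, and also by a path on the other side that crosses each neck at most once. By Cauchy--Schwarz along these two paths and their translates,
\[ R(L)\leq\frac{L\Lambda}{L+\Lambda}\leq\frac12\sqrt{L\Lambda}\,. \]
The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for non-archimedean $v$]
We need $A^-\leq\vartheta(n-2)A^+$ for some $\vartheta$ with $\vartheta(b-1)/(b-2)\leq119/120$. If there is no neck, then $A^-=0$.

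Suppose that $b\geq8$, so that $\kappa\geq3/4$ and $\kappa'\geq2/3$. We have $p\sqrt{L\Lambda}/6\leq\Lambda/15+5p^2L/48$, and therefore
\[ \frac\Lambda4+\frac{p^2L}{12}+\frac{p\sqrt{L\Lambda}}6\leq\frac{19\Lambda}{60}+\frac{3p^2L}{16}\leq\frac{17}{20}\Bigl(\frac{3\Lambda}8+\frac{2p^2L}9\Bigr)\,. \]
So we can take $\vartheta=17/20$, and indeed $\frac{17}{20}\cdot\frac76=\frac{119}{120}$.

If $b\leq7$ and there is a neck, then $(n,b)$ is one of $(3,5)$, $(3,6)$, $(5,7)$, because $b\geq n+2$ and $b\not\equiv1\bmod n$. By Lemma \ref{necks} the neck is unique, so its endpoints are fixed. The computation (\ref{bridge}), applied to this neck, then accounts for all of $A^-$.

For $(n,b)=(3,6)$ we get $A^-\leq\Lambda/6$ and $A^+\geq\Lambda/2$, so $\vartheta=1/3$ works. In the other two cases the neck is exceptional, and (\ref{graphlower}) gives
\begin{equation}\label{small}
A^-\leq\frac{n-2}{4\kappa'}A^+\,.
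\end{equation}
For $(n,b)=(5,7)$ this is $\vartheta=5/12$. The case $(n,b)=(3,5)$ is the excluded type $(n,d)=(3,4)$.
\end{proof}

\section{Riemann surfaces}

In this section we prove Theorem \ref{local} for archimedean $v$. Positive constants $c,C$ depend only on $n$, and $C_\varepsilon$ depends also on $\varepsilon\in(0,1)$. We begin with two lower bounds for $A^+$.

\begin{prop}\label{logbound}
We have $A^+\geq c\,g\log g-Cg$.
\end{prop}

\begin{proof}
Choose $\alpha$ with $N=\dim H_\alpha\geq g/(n-1)$. The space $H_\alpha$ consists of the forms $q(x)\eta_0$, with $\eta_0$ fixed and $q$ a polynomial of degree less than $N$. View $\rho_\alpha$ as a measure on the $x$-plane. After an affine change of $x$, the unit disc is a smallest disc of mass $N/2$. Then every disc of radius $r\leq1$ has mass at most $N/2$.

Put $\psi=\psi_{u,r}=(1-|x-u|/r)_+$, and let $T$ be the restriction of $T_\psi$ to $H_\alpha$. Define $\nu_\alpha$ in the same way as $\nu$, using $H_\alpha$. Then
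\[ \|T\|^2=\int\psi^2\rho_\alpha-\frac12\int|\psi(x)-\psi(y)|^2\nu_\alpha\,. \]
We bound the last term by an argument familiar from orthogonal polynomial ensembles. Let $\Pi(x)$ be the orthogonal projection of $\CC^2$ onto the line through $(1,(x-u)/r)$. Its compression $T_\Pi$ to $H_\alpha\otimes\CC^2$ fixes $q\eta_0\cdot(1,(x-u)/r)$ whenever $\deg q<N-1$. Hence
\[ \int\bigl(1-\tr\Pi(x)\Pi(y)\bigr)\,\nu_\alpha=N-\|T_\Pi\|^2\leq1\,. \]
The integrand is the squared chordal distance in the coordinate $(x-u)/r$, and $\psi$ is Lipschitz for this distance with an absolute constant. Thus $\|T\|^2\geq\int\psi^2\rho_\alpha-C$. For $r\leq1$, Cauchy--Schwarz gives $(\tr T)^2\leq\frac N2\int\psi^2\rho_\alpha$, and so
\[ \|T_\psi^\circ\|^2\geq\|T\|^2-\frac{(\tr T)^2}N\geq\frac12\int\psi^2\rho_\alpha-C\,. \]

Let $du$ be the area measure. By Plancherel's theorem in $u$ and Cauchy--Schwarz in $r$, the map $a\mapsto\int a(u,r)\psi_{u,r}\,r^{-3}du\,dr$ is bounded from $L^2(r^{-3}du\,dr)$ to the space of functions of finite Dirichlet energy. Composing it with $h\mapsto T_h^\circ$, we obtain
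\[ A^+\geq c\int\|T^\circ_{\psi_{u,r}}\|^2\,r^{-3}du\,dr\,. \]
Restrict to $|u|\leq2$ and $N^{-1/2}\leq r\leq1$. Since $\int_{|u|\leq2}\int\psi_{u,r}^2\,\rho_\alpha\,du\geq cNr^2$, the result is at least $cN\log N-CN$.
\end{proof}

\begin{prop}\label{archlower}
We have
\[ A^+\geq(1-\varepsilon)\sum_\alpha\Bigl(\frac{\kappa\Lambda}2+\frac{\kappa'p_\alpha^2L}3\Bigr)-C_\varepsilon g\,. \]
\end{prop}

\begin{proof}
Fix a neck. The surface $Y\setminus Y_0$ has first Betti number $2g''+n-1$. Consider the real harmonic forms $\gamma$ on $Y$ which are exact on $Y\setminus Y_0$, and for which $*\gamma$ has period zero around each cylinder of the neck. These $n$ periods add up to zero, so such forms make up a space of dimension at least $2g'$.

Write $\gamma=du$ on $Y\setminus Y_0$, and put $E(t)=\int_{Y\setminus Y_t}|\gamma|^2$. By Green's formula $E(t)=-\sum\oint u\,u_t\,d\theta$, summed over the $n$ circles at height $t$. On each circle $\oint u_t\,d\theta=0$, so Wirtinger's inequality gives
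\[ E(t)\leq\frac12\sum\oint(u_\theta^2+u_t^2)\,d\theta=-\frac12E'(t)\,. \]
Thus $E(t)\leq e^{-2t}E(0)$. Writing $\gamma$ as the real part of a holomorphic form, we see that $M(t)$ has $g'$ eigenvalues $\geq1-e^{-2t}$. By symmetry it has $g''$ eigenvalues $\leq e^{-2(\ell-t)}$. By (\ref{genera}) and (\ref{eig1}), a non-exceptional neck therefore contributes at least $(n-1)\kappa\ell/2-C$ to (\ref{lowerM}).

For the exceptional neck we have $g''=g-(n-1)$. Replacing the $g''$ smallest eigenvalues of $M(t)$ by zero changes it by at most $\sqrt g\,e^{-2(L-t)}$ in norm. On each $H_\alpha$ the largest eigenvalue of $M(t)$ is at least $ts_\alpha$. So (\ref{eig2}) gives
\[ \|M(t)^\circ\|^2\geq(1-\varepsilon)\kappa'\sum_\alpha t^2s_\alpha^2-C_\varepsilon g\,e^{-4(L-t)}\,. \]
Integrate, and sum over the at most $3g-3$ necks.
\end{proof}

For the upper bound we need a metric of bounded geometry. Take $|dw|^2$ on all the cylinders, and the hyperbolic metric elsewhere. Every $x\in Y$ is then the center of a holomorphic chart $U_x$ onto the unit disc, in which the metric is comparable to the euclidean one with absolute constants. By the mean value inequality, the density $\rho(x)$ of the measure $\rho=g\mu$ is at most $C$.

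Cut the cylinders into \emph{rings} of length one. A \emph{patch} is a ring or a disc $U_x$, and $h_U$ denotes the mean of $h$ over the patch $U$. The Poincar\'e inequality holds on all patches with a uniform constant. In particular, the means over two neighbouring patches differ by at most $C$ times the $L^2$-norm of $\nabla h$ nearby.

Fix $\chi\neq0$, and let $R(U)$ be the supremum of $n|h_U|^2$ over smooth $h$ of character $\chi$ with $D(h)\leq1$. The next lemma replaces the change of character used in the proof of (\ref{quarter}). It is in the spirit of the Hardy inequalities for Aharonov--Bohm fields.

\begin{lem}\label{retwist}
For such an $h$ and any $\alpha$, there is a Lipschitz function $u$ of character $-\alpha$ with $D(u)\leq1$ and $|u|=(|h|-2)_+$. It satisfies $|u_U|\geq|h_U|-C$ for every patch $U$.
\end{lem}

\begin{proof}
The function $|h|$ descends to $\pp^1$ and vanishes at the branch points. Suppose that $\pi$ is non-trivial over some component of $\{|h|>2\}$. Then the same holds for $\{|h|>s\}$, for every regular value $s\in(0,2)$. The homology of a planar domain is generated by its boundary circles, so some component of $\{|h|=s\}$ has non-trivial monodromy. Along it, $\arg h$ varies by at least $2\pi/n$. The coarea formula now gives the contradiction
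\[ \frac{4\pi}n=\int_0^2\frac{2\pi s}n\,ds\leq\int_{\pp^1}\bigl|\nabla|h|\bigr|\cdot|h|\,|\nabla\arg h|\leq\frac12\int_{\pp^1}|\nabla h|^2\leq\frac\pi n\,. \]
So $\sigma$ freely permutes the components of $\{|h|>2\}$ in $Y$. Multiply $(|h|-2)_+$ by a suitable root of unity on each of them to obtain $u$. Finally $|u_U|\geq|u|_U-C\geq|h_U|-2-C$, by the Poincar\'e inequality.
\end{proof}

\begin{lem}\label{duality}
\emph{(i)} For all $x\in Y$ we have $(1+R(U_x))\rho(x)\leq C$.

\emph{(ii)} For a ring $Q$ in a neck we have $(R(Q)s_\alpha)^{1/2}\leq\frac12+C\rho(Q)^{1/2}$.
\end{lem}

\begin{proof}
Take $h$ and $u$ as in Lemma \ref{retwist}, and $\eta\in H_\alpha$ of norm $1$. The form $u\eta$ is $\sigma$-invariant. On a closed surface $\partial u$ and $\overline\partial u$ have equal norms, and only the latter enters into $du\wedge\eta$. Hence Cauchy--Schwarz gives
\begin{equation}\label{CS}
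\int_Y|du\wedge\eta|\leq\sqrt{2\pi}\,.
\end{equation}

(i) Let $U'\subset U_x$ be the disc of half the radius. Suppose first that $U'$ meets one of its translates. The means of $h$ over $U_x$ and over the corresponding translate differ by at most $C$, and one is a non-trivial $n$-th root of unity times the other. So $R(U_x)\leq C$, and we are done.

Otherwise $\pi$ is injective on $U'$. Choose a coordinate $z$ on $\pp^1$ which is finite on $\pi(U')$, vanishes at $\pi(x)$, and has derivative $1$ there with respect to the chart. By Koebe's theorems, $\pi(U')$ contains a disc $|z|\leq c$ on which the distortion is bounded. Let $\psi$ be a fixed smooth function of $z$ which equals $1/z$ for $|z|\geq c$. Stokes's theorem and (\ref{CS}) give
\[ n\int_{U'}u\,d\psi\wedge\eta=-\int_Y\psi\,du\wedge\eta=O(1)\,. \]
By the Poincar\'e inequality, the left hand side is $nu_{U_x}\oint_{|z|=c}\eta/z+O(1)$. By Cauchy's formula, $|u_{U_x}|\,|\eta(x)|\leq C$. Hence $|h_{U_x}|\,|\eta(x)|\leq C$. Take the supremum over $h$ and $\eta$, and sum over $\alpha$.

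(ii) Let $\psi$ be the invariant function which equals $\frac12$ on one side of the orbit of $Q$, equals $-\frac12$ on the other, and is affine in $t$ on these rings. Write $\eta=\phi\,dw$ on $Q$. Stokes's theorem and (\ref{CS}) give
\[ 2\pi n\,|(u\phi)_Q|=\Bigl|\int_Y\psi\,du\wedge\eta\Bigr|\leq\tfrac12\sqrt{2\pi}\,. \]
We have $\phi_Q=c(\eta)$ and $\|\phi\|_{L^2(Q)}\leq\rho(Q)^{1/2}$. So $(u\phi)_Q=u_Qc(\eta)+O(\rho(Q)^{1/2})$, and therefore
\[ \sqrt n\,|h_Q|\cdot\sqrt{2\pi n}\,|c(\eta)|\leq\tfrac12+C\rho(Q)^{1/2}\,.\qedhere \]
\end{proof}

\begin{prop}\label{archupper}
We have
\[ A^-\leq(1+\varepsilon)(n-2)\sum_\alpha\Bigl(\frac\Lambda4+\frac{p_\alpha^2L}{12}+\frac{p_\alpha\sqrt{L\Lambda}}3\Bigr)+C_\varepsilon g\,. \]
\end{prop}

\begin{proof}
We repeatedly use $(a+a')^2\leq(1+\varepsilon)a^2+C_\varepsilon a'^2$, and rescale $\varepsilon$ at the end.

\emph{Step 1: non-constant Fourier modes.} On a neck, let $m(t)$ be the mass per unit length that the non-constant modes contribute to $\rho$. It is a combination of the functions $e^{2jt}$, $j\neq0$, with non-negative coefficients, so
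\[ m(t)\leq m(0)e^{-2t}+m(\ell)e^{-2(\ell-t)}\,. \]
If $Q_0$ is the ring at $t=0$, then Lemma \ref{duality}(i) gives $(1+R(Q_0))m(0)\leq C$. For the ring $Q_t$ at distance $t$ we have $R(Q_t)^{1/2}\leq R(Q_0)^{1/2}+\sqrt t$. The same holds at the other end. Hence
\begin{equation}\label{modes}
\int_0^\ell R(Q_t)\,m(t)\,dt\leq C\,.
\end{equation}

\emph{Step 2: functions supported on the exceptional neck.} Let $\mathcal B$ be the space of functions of character $\chi$ which vanish outside the exceptional neck, and depend only on $t$ on each of its cylinders. For $h\in\mathcal B$ we have $T_h=T'_h+T''_h$, where the two terms come from the constant and the non-constant modes. The operators $T'_h$, for all $\chi$ together, contribute the amount (\ref{bridge}). Moreover $\|T''_h\|\leq\int|h|\,m\,dt$. Over an orthonormal basis of $\mathcal B$, Minkowski's inequality gives
\[ \Bigl(n\sum\|T''_{h_k}\|^2\Bigr)^{1/2}\leq\int_0^L\min(t,L-t)^{1/2}\,m(t)\,dt\leq C\,. \]
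This accounts for the terms $p_\alpha^2L/12$. From now on $(h_k)$ is an orthonormal basis of $\mathcal B^\perp$ in the space of functions of character $\chi$.

\emph{Step 3: reduction to means.} The complement of the cylinders has area at most $4\pi(g-1)$. Divide it into at most $Cg$ pieces, each lying in a disc $U_x$, in such a way that these discs have bounded overlap. Call these pieces and the rings \emph{cells}. Each cell $Q$ comes with a patch, which defines $h_Q$ and $R(Q)$. Let $\widetilde h$ be equal to $h_Q$ on each cell $Q$. Then $\|h-\widetilde h\|_{L^2}^2\leq CD(h)$. By Bessel's inequality, applied to each matrix entry,
\[ \sum_k\|T_{h_k-\widetilde h_k}\|^2\leq C\int_Y\rho(x)^2\leq Cg\,. \]
Only the blocks $H_\alpha\to H_{\alpha+\chi}$ of $T_{h_k}$ are non-zero, and for $T_{\widetilde h_k}$ these blocks are bounded as in (\ref{blocks}). It therefore suffices to prove, for each $\alpha$, that
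\begin{equation}\label{goal}
\sum_QR'(Q)\rho_\alpha(Q)\leq(1+\varepsilon)\Bigl(\frac\Lambda4+\frac{p_\alpha\sqrt{L\Lambda}}3\Bigr)+C_\varepsilon g\,,
\end{equation}
where $R'(Q)=n\sum_k|(h_k)_Q|^2\leq R(Q)$.

\emph{Step 4: cells outside the exceptional neck.} The cells outside the cylinders contribute at most $Cg$, by Lemma \ref{duality}(i). A cylinder that does not belong to a neck is rotated by $\sigma$, so $R=0$ on its rings. By Lemma \ref{duality}(ii) and (\ref{modes}), a non-exceptional neck $Z$ of length $\ell$ contributes at most $(1+\varepsilon)\ell/4+C_\varepsilon(\rho(Z)+1)$. The errors add up to at most $C_\varepsilon g$.

\emph{Step 5: the exceptional neck.} Let $Q_-$ and $Q_+$ be the rings at $t=0$ and $t=L$ in one of its cylinders. We claim that
\begin{equation}\label{chain}
R(Q_-)^{1/2}\leq C\sqrt g\,,\qquad R(Q_+)^{1/2}\leq\min(L,\Lambda)^{1/2}+C\sqrt g\,.
\end{equation}
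Starting from $Q_\pm$, follow a chain of distinct cells on the adjacent side, until it reaches a ramification point or a $\sigma$-invariant cylinder. There $R\leq C$. The images of the necks separate $\pp^1$, so the chain can be chosen to cross each neck at most once. Let $D(h)\leq1$. By Cauchy--Schwarz, $\sqrt n\,h_Q$ changes by at most $C\sqrt g$ along the cells outside the necks, and by at most $\sqrt\Lambda$ along the necks. On the side of $Q_-$ there are no necks. Finally, between $Q_-$ and $Q_+$ the change is at most $\sqrt L$. This proves (\ref{chain}).

For $h\in\mathcal B^\perp$, the means of $h$ over the circles of the cylinder are affine in $t$. So on the $j$-th ring $Q$, for $0\leq j\leq L-1$, we have
\[ R'(Q)^{1/2}\leq\frac j{L-1}R(Q_+)^{1/2}+R(Q_-)^{1/2}\,. \]
Now use $\sum_j(j/(L-1))^2\leq L/3+1$, together with $Ls_\alpha=p_\alpha\leq1$ and (\ref{modes}). The exceptional neck contributes at most $(1+\varepsilon)p_\alpha\min(L,\Lambda)/3+C_\varepsilon g$. This proves (\ref{goal}).
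\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for archimedean $v$]
Since $2p\sqrt{L\Lambda}\leq\Lambda+p^2L$, we have
\[ \frac\Lambda4+\frac{p^2L}{12}+\frac{p\sqrt{L\Lambda}}3\leq\frac56\Bigl(\frac\Lambda2+\frac{p^2L}3\Bigr)\,. \]
Both $\kappa$ and $\kappa'$ tend to $1$ as $d\to\infty$. Fix a small $\varepsilon$. Then Propositions \ref{archlower} and \ref{archupper} give $A^-\leq\frac{21}{25}(n-2)A^++Cg$ for large $d$. By Proposition \ref{logbound}, the term $Cg$ is at most $A^+/100$ once $d$ exceeds a bound $d_0(n)$, which we take to be at least $8$. Hence $A^-\leq\frac{17}{20}(n-2)A^+$. As $b\geq8$, this suffices.
\end{proof}

\section{Proof of the main theorems}

Put $\Phi^\pm=\sum_v\varphi^\pm(X_v)\log Nv$. Suppose that
\[ \varphi^-(X_v)\leq\gamma\,\frac{(n-2)(b-2)}{b-1}\,\varphi^+(X_v) \]
at all places, for some $\gamma\in[0,1]$. Note that $(2g+1)-(b-1)=(n-2)(b-2)$. Equation (\ref{zhang}) and Theorem \ref{global} then give
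\begin{equation}\label{final}
\GS=\frac{2g+1}{2g-2}\ww-\Phi^+-\Phi^-\geq(1-\gamma)\frac{(n-2)(b-2)}{2g-2}\ww\,.
\end{equation}
The last fraction exceeds $(n-2)/(n-1)\geq1/2$.

\begin{proof}[Proof of Theorems \ref{mainnf} and \ref{mainff}]
Theorem \ref{local} allows $\gamma=119/120$ in (\ref{final}), which gives $\GS\geq\ww/240$. For type $(3,4)$ over a function field we have $\kappa'=1/3$. So (\ref{small}) allows $\gamma=1$, and we get $\GS\geq0$.

It remains to prove the strict inequalities. By Theorem \ref{global} it is enough to know that $\Phi^+>0$. Over a number field this follows from Proposition \ref{logbound}. Over a function field, Z.~Cinkir \cite{ci} proved that $\varphi(X_v)>0$ at each place of bad reduction, and then $\varphi^+(X_v)>0$ by Theorem \ref{local}. If $X$ is non-isotrivial and has good reduction everywhere, the height is positive by \cite{zh}, Corollary 1.3.4.
\end{proof}

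\begin{proof}[Proof of Corollary \ref{northcott}]
By X.~Yuan \cite{yu}, the stable Faltings height of a curve of genus $g\geq2$ over a number field $k$ is at most a constant, depending only on $g$, times $\ww/[k:\qq]$. By Theorem \ref{mainnf} it is therefore bounded on the curves in question. The Northcott property of the Faltings height and Torelli's theorem finish the proof.
\end{proof}

\begin{remark}
The lower bound of Theorem \ref{mainff} can fail if $f$ has repeated roots. The curve $y^n=(x^2-1)(x^2-t)^{n-1}$ over $\CC(t)$ is non-isotrivial and hyperelliptic, so its height is zero. In our proof, the hypothesis on $f$ enters through Lemma \ref{necks}, and above all through the fact that there is at most one exceptional neck.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}. Progr. Math. 106, Birkh\"auser, 1992.

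\bibitem{ct} A. Chambert-Loir, A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}. Ann. Inst. Fourier 59 (2009), 977--1014.

\bibitem{ci} Z. Cinkir, \emph{Zhang's conjecture and the effective Bogomolov conjecture over function fields}. Invent. Math. 183 (2011), 517--562.

\bibitem{gz} Z. Gao, S.-W. Zhang, \emph{Heights of Ceresa and Gross--Schoen cycles}. Preprint, 2024.

\bibitem{gs} B. Gross, C. Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}. Ann. Inst. Fourier 45 (1995), 649--679.

\bibitem{gu} W. Gubler, \emph{Non-archimedean canonical measures on abelian varieties}. Compos. Math. 146 (2010), 683--730.

\bibitem{gst} W. Gubler, S. Stadl\"oder, \emph{Monge--Amp\`ere measures for toric metrics on abelian varieties}. arXiv:2204.12179.

\bibitem{dj} R. de Jong, \emph{N\'eron--Tate heights of cycles on jacobians}. J. Algebraic Geom. 27 (2018), 339--381.

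\bibitem{ls1} J. Laga, A. Shnidman, \emph{Ceresa cycles of bielliptic Picard curves}. arXiv:2312.12965.

\bibitem{ls2} J. Laga, A. Shnidman, \emph{Vanishing criteria for Ceresa cycles}. arXiv:2406.03891.

\bibitem{qz} C. Qiu, W. Zhang, \emph{Vanishing results in Chow groups for the modified diagonal cycles}. arXiv:2209.09736.

\bibitem{wi} R. Wilms, \emph{On arithmetic intersection numbers on self-products of curves}. arXiv:1903.12159.

\bibitem{yu} X. Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type result}. arXiv:2108.05625.

\bibitem{yz} X. Yuan, S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}. Math. Ann. 367 (2017), 1123--1171.

\bibitem{zhadm} S. Zhang, \emph{Admissible pairing on a curve}. Invent. Math. 112 (1993), 171--193.

\bibitem{zh} S.-W. Zhang, \emph{Gross--Schoen cycles and dualising sheaves}. Invent. Math. 179 (2010), 1--73.

\end{thebibliography}

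\end{document}
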